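\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PR}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\coll}{\mathrm{coll}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{ques}{Question}

\title{\textbf{Poll twice: a short proof of list-decodability under random operations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Rudra and Wootters says that, in a random code with independent symbols, the worst list of $L$ codewords is not much more clustered than a fixed list can be on average. It underlies their results on random puncturing, XOR and aggregation of codes. We give a short, self-contained proof. The main step is to estimate the plurality of a list from two samples: one picks a winning symbol, and the other measures its share. A mean-square bound for this estimate replaces the technical core of the original argument. The proof also gives a little more:
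\begin{enumerate}
\item The factor $\log^5 L$ in the general bound becomes $\log^3 L$.
\item The bound stated for binary codes comes out for every alphabet.
\end{enumerate}
\end{abstract}

\section{Introduction}
An \emph{error correcting code} of length $n$ and size $N$ can be written as an $n\times N$ matrix with one column per codeword. It is \emph{list-decodable} if no received word is close to many columns at once. One way to look for such a code is to start with a code $\cC_0$ of modest quality and to generate each row of a new code $\cC$ at random from the rows of $\cC_0$, say by copying one, adding a few, or bundling a few together.

\paragraph{Random operations.}
The rows of $\cC$ are then independent, but its columns may be highly correlated, and a union bound over all lists of $L$ columns is too expensive. The main theorem on row operations in~\cite[Theorem 2]{rw15} overcomes this difficulty. It reduces the list-decodability of $\cC$ to an expectation for one fixed list, which is usually easy to compute.

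The binary part of that theorem comes from Wootters~\cite{woot13}, and has a short proof. The general part comes from Rudra and Wootters~\cite{rw14}, and is considerably harder. They pass to a Gaussian process and build a chain by halving the list repeatedly. Small lists have misleadingly large pluralities, so they also shrink the set of coordinates along the chain, and they must keep control of the total plurality that survives at every step.

\begin{ques}\label{ques:simple}
Can the theorem be proved without this recursive construction?
\end{ques}

Later work found other routes to some of its consequences. Lund and Potukuchi~\cite{lp20} and Ferber, Kwan and Sauermann~\cite{fks22} gave elementary arguments for puncturings of codes with large distance, and Guruswami and Mosheiff~\cite{gm22} compared puncturings of low-bias linear codes with random linear codes. These results use hypotheses on the starting code. The theorem of~\cite{rw15} has none, and we know of no earlier proof of its general part other than that of~\cite{rw14}.

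\subsection{Our contributions and applications}
\paragraph{Our results.}
We answer Question~\ref{ques:simple} by proving Theorem~\ref{thm:main}, which contains both parts of the theorem of~\cite{rw15}. Every approximation in the proof is drawn directly from the original list and uses all $n$ coordinates. Its error is bounded by one mean-square estimate, Lemma~\ref{lem:poll}. Thus there are no coordinates to discard, no invariants to carry between scales, and no exceptional events. For completeness, we also prove the two applications to row operations in~\cite{rw15}, namely XOR and aggregation.

\paragraph{Techniques.}
We keep the outline of~\cite{rw14}, which resembles that of Rudelson and Vershynin~\cite{rv08}: introduce random signs, telescope over dyadic scales, and solve for the unknown maximum. Approximation by sampling is Maurey's empirical method. Choosing a winner with one sample and evaluating it with another is a standard statistical device, analyzed for instance by van Hasselt~\cite{vh13}. Our contribution is the observation that this estimate of the plurality has a mean-square error proportional to the plurality itself, and that this makes the construction in~\cite{rw14} unnecessary. For the second bound we follow~\cite{woot13}, using a special case of Maurer's vector contraction argument~\cite{mau16}.

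\subsection{Organization}
Section~\ref{sec:setup} fixes notation. Section~\ref{sec:overview} states the theorem and explains the idea, and Section~\ref{sec:gen} proves it. Applications are in Section~\ref{sec:app}, followed by open questions. Two textbook inequalities are proved in Appendix~\ref{app:standard}.

\section{Set-up}\label{sec:setup}
Let $\cC_0$ be a code with $N$ codewords, and let $\Sigma$ be a finite alphabet. Logarithms written $\log$ are base $2$, distances between codewords are relative, and $\agr(y,z)$ is the number of positions where $y,z\in\Sigma^n$ agree. Once $\cC_0$ is fixed, a row of the new code is just a function on $\cC_0$, so the framework of~\cite{rw15} takes the following form.

\begin{definition}
A \emph{random row operation} is a random tuple $f=(f_1,\dots,f_n)$ of functions $f_j:\cC_0\to\Sigma$. It produces the code $\cC=f(\cC_0)\subseteq\Sigma^n$. It has \emph{independent symbols} if $f_1,\dots,f_n$ are independent. They need not be identically distributed.
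\end{definition}

Fix $1\le L\le N$. A \emph{list} is a set $\Lambda\subseteq\cC_0$ of size $L$, and $\max_\Lambda$ always ranges over lists. The \emph{share} of a symbol $\alpha$ in row $j$, and the normalized \emph{plurality} of that row, are
\[
x_{j,\alpha}(\Lambda)=\frac{|\{c\in\Lambda: f_j(c)=\alpha\}|}{L},
\qquad
p_j(\Lambda)=\max_{\alpha\in\Sigma}x_{j,\alpha}(\Lambda).
\]
Write $p(\Lambda)=(p_1(\Lambda),\dots,p_n(\Lambda))\in[0,1]^n$. The best received word for a list can be chosen one symbol at a time, so
\begin{equation}\label{eq:plur}
\max_{z\in\Sigma^n}\sum_{c\in\Lambda}\agr(f(c),z)=L\sum_{j=1}^n p_j(\Lambda).
\end{equation}
We will compare the two quantities
\[
M=\max_\Lambda\sum_j p_j(\Lambda)
\qquad\text{and}\qquad
\mu=\max_\Lambda\ \EE_f\sum_j p_j(\Lambda).
\]
A code is \emph{$(\rho,L)$-average-radius list-decodable} if any $L$ of its codewords have average agreement at most $(1-\rho)n$ with any word. By~\eqref{eq:plur}, $\cC$ has this property whenever $M\le(1-\rho)n$.

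\section{Overview of Our Techniques}\label{sec:overview}
The parameter used by Rudra and Wootters is
\[
\cE=\max_\Lambda\ \EE_f\max_{z\in\Sigma^n}\sum_{c\in\Lambda}\agr(f(c),z)=L\mu .
\]
Their theorem bounds the cost of moving the maximum over $\Lambda$ inside the expectation.

\begin{theorem}\label{thm:main}
Let $\cC_0$ be any code of size $N$, and let $f$ be a random row operation with independent symbols. Then
\begin{equation}\label{eq:first}
\EE_f\max_{z\in\Sigma^n}\max_\Lambda\sum_{c\in\Lambda}\agr(f(c),z)\le \cE+Y+\sqrt{\cE Y},
\qquad Y=CL\log(N)\log^3(L),
\end{equation}
where $C$ is an absolute constant. Moreover,
\begin{equation}\label{eq:second}
\EE_f\max_{z\in\Sigma^n}\max_\Lambda\sum_{c\in\Lambda}\agr(f(c),z)\le \cE+L\sqrt{8n\ln N}.
\end{equation}
\end{theorem}

In~\cite{rw15}, the first bound has $\log^5(L)$ and the second is stated for $|\Sigma|=2$. The coefficient $1$ on $\cE$ is important. Over an alphabet of size $q$ we always have $\cE\ge nL/q$, so losing a constant factor would rule out radii close to $1-1/q$.

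\paragraph{Polling once.}
To save on the union bound, we would like to approximate $p(\Lambda)$ using only $m\ll L$ random members of $\Lambda$. Naming them costs $m\log N$ bits, and to pay for this we need a squared error of about $p_j(\Lambda)/m$ in row $j$. The plurality of the sample is not this accurate. If all $L$ symbols in a row are different, the true value is $1/L$, but the sample reports at least $1/m$. The squared error is then of order at least $1/m^2$, where we wanted $1/(Lm)$. This is the obstacle that leads~\cite{rw14} to discard coordinates.

\paragraph{Polling twice.}
The overestimate arises because the same votes select the winner and measure its share. If the share is measured on fresh votes, then its conditional mean is at most $p_j(\Lambda)$, whichever symbol won. Rows with small plurality now have small error automatically, and all rows can be treated alike.

\section{General Results}\label{sec:gen}
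The left side of both~\eqref{eq:first} and~\eqref{eq:second} is $L\cdot\EE M$. We use two standard facts, proved in Appendix~\ref{app:standard}. Let $\sigma$ denote a vector of independent uniform signs. First, if $V$ is a finite set of vectors of Euclidean length at most $r$, then
\begin{equation}\label{eq:max}
\EE_\sigma\max_{v\in V}\ip{\sigma}{v}\le r\sqrt{2\ln|V|}.
\end{equation}
Second, because the symbols are independent, symmetrization gives
\begin{equation}\label{eq:sym}
\EE M\le\mu+2\,\EE_f W,
\qquad\text{where}\quad
W=\EE_\sigma\max_\Lambda\ip{\sigma}{p(\Lambda)}.
\end{equation}
It remains to bound $W$ for each fixed $f$.

\subsection{Polling twice}
Given a sequence of $2m$ symbols, its \emph{winner} is the most frequent symbol among the first $m$, with ties broken by a fixed order on $\Sigma$. Its \emph{score} is the fraction of the last $m$ symbols that equal the winner. Set $K=1+4\ln L$.

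\begin{lemma}\label{lem:poll}
Let $x$ be a probability distribution supported on at most $L$ symbols, and let $p=\max_\alpha x_\alpha$. For every $m\ge1$, the score $\hat p$ of $2m$ independent samples from $x$ satisfies
\[
\EE(\hat p-p)^2\le Kp/m .
\]
\end{lemma}
\begin{proof}
Let $\omega$ be the winner, and put $g_\alpha=(\sqrt p-\sqrt{x_\alpha})^2$. Given $\omega$, the score has mean $x_\omega$ and variance at most $x_\omega/m\le p/m$. Since $(\sqrt p+\sqrt{x_\omega})^2\le4p$,
\[
\EE(\hat p-p)^2\le \frac pm+\EE(p-x_\omega)^2\le\frac pm+4p\,\EE g_\omega .
\]
Fix $\beta$ with $x_\beta=p$. For $\alpha\ne\beta$ in the support, let $D$ be the number of $\alpha$'s minus the number of $\beta$'s among the first $m$ samples. If $\alpha$ wins then $D\ge0$. Hence, with $u=\sqrt{p/x_\alpha}\ge1$,
\[
\PR{\omega=\alpha}\le\EE u^D=\bigl(1-x_\alpha-p+2\sqrt{p\,x_\alpha}\bigr)^m=(1-g_\alpha)^m\le e^{-mg_\alpha}.
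\]
The final bound also holds for $\alpha=\beta$, as $g_\beta=0$. Summing over the support gives $\EE e^{mg_\omega}\le L$, and so $\EE g_\omega\le(\ln L)/m$ by Jensen's inequality.
\end{proof}

\subsection{The first bound}
\begin{proof}[Proof of~\eqref{eq:first}]
If $L=1$ then $M=\mu=n$, so assume $L\ge2$ and let $T=\lceil\log L\rceil$. Fix $f$. For a tuple of codewords $s\in\cC_0^{2m}$, let $\hat p(s)\in\R^n$ be the vector whose $j$th entry is the score of $f_j(s_1),\dots,f_j(s_{2m})$. If $s$ is uniform in $\Lambda^{2m}$, then Lemma~\ref{lem:poll}, summed over the rows, gives
\[
\EE_s\|\hat p(s)-p(\Lambda)\|_2^2\le\frac Km\sum_jp_j(\Lambda)\le\frac{KM}{m}.
\]
For $0<k<T$, take $m=2^{k-1}$, pick a tuple $s\in\Lambda^{2^k}$ whose squared error is at most $KM/m$, and set $v_k(\Lambda)=\hat p(s)$. Set $v_0(\Lambda)=0$ and $v_T(\Lambda)=p(\Lambda)$. Then for every $0\le k\le T$,
\[
\|v_k(\Lambda)-p(\Lambda)\|_2^2\le \frac{2KM}{2^k},
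\qquad\text{and $v_k(\Lambda)$ takes at most $N^{2^k}$ values as $\Lambda$ varies.}
\]
Indeed, for $0<k<T$ the vector $v_k(\Lambda)$ is determined by $2^k$ codewords. For $k=0$ we use $\|p(\Lambda)\|_2^2\le\sum_jp_j(\Lambda)\le M$, and for $k=T$ we use $L\le2^T$.

It follows that $v_k(\Lambda)-v_{k-1}(\Lambda)$ has length at most $4\sqrt{KM/2^k}$ and takes at most $N^{2^{k+1}}$ values. These differences sum to $p(\Lambda)$, so~\eqref{eq:max} gives
\[
W\le\sum_{k=1}^T\EE_\sigma\max_\Lambda\ip{\sigma}{v_k(\Lambda)-v_{k-1}(\Lambda)}
\le\sum_{k=1}^T4\sqrt{\frac{KM}{2^k}}\sqrt{2^{k+2}\ln N}
=8T\sqrt{KM\ln N}.
\]
Now average over $f$. With $y=256\,T^2K\ln N$, inequality~\eqref{eq:sym} and $\EE\sqrt M\le\sqrt{\EE M}$ yield
\[
\EE M\le\mu+\sqrt{y\,\EE M}.
\]
This quadratic inequality implies $\sqrt{\EE M}\le\sqrt\mu+\sqrt y$. Substituting back, we get $\EE M\le\mu+y+\sqrt{\mu y}$. Multiplying by $L$ proves~\eqref{eq:first}, because $y=O(\log(N)\log^3(L))$.
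\end{proof}

\subsection{The second bound}
\begin{proof}[Proof of~\eqref{eq:second}]
Fix $f$, and let $\tau_{j,\alpha}$, for $j\in[n]$ and $\alpha\in\Sigma$, be new independent uniform signs. We claim that for any $j$ and any real function $A$ on lists,
\[
\EE_{\sigma_j}\max_\Lambda\bigl[A(\Lambda)+\sigma_jp_j(\Lambda)\bigr]
\le\EE_\tau\max_\Lambda\Bigl[A(\Lambda)+\sum_\alpha\tau_{j,\alpha}x_{j,\alpha}(\Lambda)\Bigr].
\]
Let $\Lambda_+$ and $\Lambda_-$ attain the maximum on the left for $\sigma_j=1$ and $\sigma_j=-1$, and choose $\beta$ with $x_{j,\beta}(\Lambda_+)=p_j(\Lambda_+)$. On the right, use $\Lambda_+$ or $\Lambda_-$ according to the sign $\tau_{j,\beta}$. The terms with $\alpha\neq\beta$ then have mean zero, so the right side is at least
\[
\tfrac12\bigl[A(\Lambda_+)+p_j(\Lambda_+)\bigr]+\tfrac12\bigl[A(\Lambda_-)-x_{j,\beta}(\Lambda_-)\bigr].
\]
The claim follows from $x_{j,\beta}(\Lambda_-)\le p_j(\Lambda_-)$.

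Apply the claim for $j=1,\dots,n$ in turn, each time conditioning on the signs of the other rows. This gives
\[
W\le\EE_\tau\max_\Lambda\frac1L\sum_{c\in\Lambda}\sum_j\tau_{j,f_j(c)}
\le\EE_\tau\max_{c\in\cC_0}\sum_j\tau_{j,f_j(c)}\le\sqrt{2n\ln N},
\]
where the last step is~\eqref{eq:max} for at most $N$ vectors of length $\sqrt n$. Together with~\eqref{eq:sym}, this proves~\eqref{eq:second}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Applications}\label{sec:app}
We now recover Theorems 3 and 4 of~\cite{rw15}. In this section, $\cC_0$ has distance at least $\delta_0>0$, the constant $\eps>0$ is sufficiently small, $t\ge4\ln(1/\eps)/\delta_0$ is a fixed integer, and $N\to\infty$. In particular, $(1-\delta_0)^t\le\eps^4$.

\subsection{Random $t$-wise XOR and linear time encoding}
Here $\cC_0\subseteq\F_2^{n_0}$, and each $f_j$ adds up the bits in an independent, uniformly random set of $t$ positions. We use McDiarmid's inequality~\cite{mcd89}: if $Z$ is a function of $n$ independent variables, and changing one variable changes $Z$ by at most $1$, then $\PR{Z\ge\EE Z+u}\le e^{-2u^2/n}$ for all $u>0$.

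\begin{cor}\label{cor:xor}
Let $L=\lceil\eps^{-2}\rceil$ and $n=\lceil\eps^{-2}\ln N\rceil$. With probability $1-o(1)$, the code $\cC$ is $(1/2-5\eps,L)$-average-radius list-decodable and has rate $\Omega(\eps^2)$.
\end{cor}
\begin{proof}
If $c,c'$ are at distance $\delta$, then $\EE(-1)^{f_j(c)+f_j(c')}$ is within $t^2/n_0=o(1)$ of $(1-2\delta)^t$, by comparison with sampling the positions with replacement. So it is at most $\eps^2$ when $\delta_0\le\delta\le1-\delta_0/2$. For each $c$, this excludes only $c$ itself and at most one other codeword, since two codewords farther than $1-\delta_0/2$ from $c$ would be closer than $\delta_0$ to each other. By Cauchy--Schwarz,
\[
\EE p_j(\Lambda)=\frac12+\frac12\,\EE\Bigl|\frac1L\sum_{c\in\Lambda}(-1)^{f_j(c)}\Bigr|
\le\frac12+\frac12\sqrt{\frac2L+\eps^2}\le\frac12+\eps .
\]
Now~\eqref{eq:second} gives $\EE M\le(1/2+4\eps)n$. Changing one $f_j$ changes $M$ by at most $1$, so $M\le(1/2+5\eps)n$ with probability at least $1-N^{-2}$. In that case $M<n$, so no $L$ codewords have the same image. Hence $|\cC|\ge N/L$, which gives the rate.
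\end{proof}

As in~\cite{rw15}, take $\cC_0$ from Spielman's family~\cite{spi96} of binary linear codes with constant rate, constant distance and linear time encoding, and take $t=O(\log(1/\eps))$. Then $\cC$ is encodable in time $O(n_0+nt)=O(n\log(1/\eps))$. The kernel of this encoder has fewer than $L$ elements, so setting at most $\log L$ suitable message bits to zero makes it injective.

\subsection{Random $t$-wise aggregation}
Here $\cC_0$ is a $q$-ary code of length $n_0$, and each $f_j$ records the symbols in an independent, uniformly random set of $t$ positions. Thus $\PR{f_j(c)=f_j(c')}\le\eps^4$ for $c\ne c'$. Let $L=\lceil1/\eps\rceil$.

Since $Lp_j(\Lambda)-1$ is at most the number of pairs in $\Lambda$ that collide in row $j$, we have $\cE\le n(1+L^2\eps^4)\le2n$. So~\eqref{eq:first} gives $\EE M=O(\eps n)$ once $n\ge\eps^{-1}\log(N)\log^3(1/\eps)$. This application can afford to lose a constant factor, and that allows a direct argument which saves two more logarithms. It uses the collision count of Lund and Potukuchi~\cite{lp20} at every sampling rate.

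\begin{proposition}\label{prop:agg}
Suppose that $n\ge\eps^{-1}\log(N)\log(1/\eps)$. With probability at least $1-2/N^2$, the code $\cC$ has size $N$ and is $(1-O(\eps),L)$-average-radius list-decodable.
\end{proposition}
\begin{proof}
For $S\subseteq\cC_0$ of size $s$, let $\coll(S)$ count the rows $j$ for which $f_j$ is not injective on $S$. By independence, $\EE\,2^{\coll(S)}\le\bigl(1+\eps^4\binom s2\bigr)^n\le2^{\eps^4ns(s-1)}$. By Markov's inequality and a union bound,
\begin{equation}\label{eq:coll}
\coll(S)\le\eps^4ns(s-1)+2s\log N\qquad\text{for all }S,
\end{equation}
except with probability $\sum_{s\ge2}N^sN^{-2s}\le2/N^2$. Assume~\eqref{eq:coll}. For $s=2$ its right side is less than $n$, so $|\cC|=N$.

Fix $\Lambda$ and an integer $2\le r\le L$, and form $S$ by keeping each member of $\Lambda$ independently with probability $1/r$. If $r$ members agree in row $j$, then exactly two of them are kept with probability $\frac12(1-1/r)^{r-1}\ge\frac16$. Therefore
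\[
|\{j:Lp_j(\Lambda)\ge r\}|\le6\,\EE_S\,\coll(S)\le\frac{6\eps^4nL^2}{r^2}+\frac{12L\log N}{r}.
\]
Sum over $r$, add $n$ for $r=1$, and divide by $L$. This gives $M\le n/L+6\eps^4Ln+12\log(N)\ln(L)=O(\eps n)$.
\end{proof}

With $n=n_0/t$, Proposition~\ref{prop:agg} applies whenever $\cC_0$ has rate at most $\eps/(t\log(q)\log(1/\eps))$, and the rate is preserved. With the smallest permitted $n$, it gives a code whose rate is of that order, whatever the rate of $\cC_0$. These are the two regimes of~\cite[Theorem 4]{rw15}.

\section{Open Questions}
\begin{enumerate}
\item What is the right power of $\log L$ in~\eqref{eq:first}? One of our three factors comes from Lemma~\ref{lem:poll}, and two come from the sum over scales. Burstein, Iosevich and Krause~\cite{bik26} save logarithms in the related restricted isometry problem by charging all scales to a single entropy potential.
\item The proof of~\eqref{eq:second} has no sum over scales. Is there a contraction argument that is sensitive to the size of the pluralities, and gives~\eqref{eq:first} as well?
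\end{enumerate}

\appendix
\section{Missing Proofs from Section~\ref{sec:gen}}\label{app:standard}
\begin{proof}[Proof of~\eqref{eq:max}]
The claim is trivial if $|V|=1$. Otherwise, for $\lambda>0$, Jensen's inequality and $\cosh a\le e^{a^2/2}$ give
\[
\exp\Bigl(\lambda\,\EE\max_{v\in V}\ip{\sigma}{v}\Bigr)\le\sum_{v\in V}\EE e^{\lambda\ip{\sigma}{v}}\le|V|e^{\lambda^2r^2/2}.
\]
Take logarithms and set $\lambda=\sqrt{2\ln|V|}/r$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:sym}]
Let $f'$ be an independent copy of $f$, with pluralities $p'_j$. Exchanging $f_j$ with $f'_j$ for any set of rows preserves the joint distribution. Using Jensen's inequality and then this symmetry,
\begin{align*}
\EE M-\mu&\le\EE\max_\Lambda\sum_j\bigl(p_j(\Lambda)-\EE p_j(\Lambda)\bigr)
\le\EE\max_\Lambda\sum_j\bigl(p_j(\Lambda)-p'_j(\Lambda)\bigr)\\
&=\EE\max_\Lambda\sum_j\sigma_j\bigl(p_j(\Lambda)-p'_j(\Lambda)\bigr)\le2\,\EE_fW.\qedhere
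\end{align*}
\end{proof}

\end{document}
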